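\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue,breaklinks=true}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\Kp}[1]{K[X]_{\operatorname{irr}}^{#1}}
\newcommand{\mipo}{\operatorname{MiPo}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Hfour}{$(\operatorname{H4})$}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\ud}{\underline{d}}
\newcommand{\ue}{\underline{e}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uv}{\underline{v}}
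\newcommand{\uw}{\underline{w}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Definable Sets for Generic Vector Space Endomorphisms\\ via Amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Chini described the definable sets in the model companion $T\theta^C$ of a theory $T$ expanded by a constrained endomorphism of a definable $K$-vector space. Under a hypothesis \Hfour{} on $T$, every formula is a finite disjunction of formulas of $T$ quantified over certain finite sets, called algebraic patterns. We give a short proof of this theorem from a pushout of $K[X]$-modules and compactness. The proof applies whenever the model companion exists. The same pushout yields Chini's theorems on completions, algebraic closure and the o-minimal open core. An appendix gives an independent proof that \Hfour{} implies the existence of the model companion.
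\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{Chi25b}, which describes the sets definable with a generic endomorphism of a vector space. For the motivation behind these structures, see \cite{Chi25a}.

Fix a model-complete $L$-theory $T$ that defines an infinite $K$-vector space $\VV$. To each system $C$ of constraints on the kernels of polynomials in an endomorphism $\theta$, Chini associates the $L_\theta$-theory
\[
T^C_\theta = T \cup \{\text{``$\theta$ is an endomorphism of $\VV$ subject to $C$''}\}.
\]
It has a model companion $T\theta^C$ when $T$ satisfies a definability condition \Hfour{} due to d'Elb\'ee. In models of $T\theta^C$, a ring $R_C$ of definable endomorphisms acts on $\VV$. An algebraic pattern $Y$ assigns to a tuple $\uw$ a finite set $Y_{\uw}$ of tuples of vectors, obtained by alternately solving algebraic $L$-formulas and applying elements of $R_C$. We prove the following, which under \Hfour{} is Theorem 3.2 in \cite{Chi25b}.

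\begin{theoremi}[Theorem \ref{thm_main}] \label{thm_A}
Assume that $T$ satisfies \Hfour{}, or merely that the model companion $T\theta^C$ exists. Modulo $T\theta^C$, each $L_\theta$-formula $\phi(\uw)$ is equivalent to a finite disjunction of formulas
\[
\exists \uy \in Y_{\uw} : \psi(\uy;\uw),
\]
where $Y$ is an algebraic pattern and $\psi$ is an $L$-formula.
\end{theoremi}

\noindent The proof in \cite{Chi25b} rewrites formulas uniformly in their parameters. It is an induction on the rank and degree of so-called $C$-sequence-systems. It relies on splitting strategies for $L$-formulas, and on the Transformation Lemma and the characterization of existentially closed models from \cite{Chi25a}. The description of types is deduced afterwards. The series continues in \cite{Chi26a,Chi26b,Chi26c}, but we know of no other proof of the theorem.

We go in the opposite direction and need none of these tools. Let $\cl_\theta$ be the closure under $\acl_L$ and $R_C$. Two models sharing a $\cl_\theta$-closed set $A$ can be placed in a model of $T$ so that they meet exactly in $A$. Their endomorphisms then glue, and a short computation shows that the result still satisfies $C$. By model completeness, the type of $A$ is therefore determined by its $L$-type and the action of $\theta$ on it. Algebraic patterns reach every vector in $\cl_\theta(\ua)$, so compactness gives Theorem \ref{thm_A}.

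The same amalgamation gives short proofs of three further theorems of \cite{Chi25b}, namely Theorems 4.16, 4.7 and 5.3 there.

\begin{theoremi}[Corollaries \ref{cor_acl} and \ref{cor_types}]
If $T\theta^C$ exists, then its algebraic closure is $\cl_\theta$. Its completions are determined by $(\cl_\theta(\varnothing),\theta)$, up to $L$-elementary $L_\theta$-isomorphism.
\end{theoremi}

\begin{theoremi}[Theorem \ref{thm_core}]
If $T$ is o-minimal and $T\theta^C$ exists, then $T$ is an open core of $T\theta^C$.
\end{theoremi}

\noindent We take only definitions from \cite{Chi25a,Chi25b}. The existence of $T\theta^C$ under \Hfour{}, which the statement of Chini's theorem presupposes, is reproved in Appendix \ref{sec_exist}. Apart from textbook material, the only result we quote is Fact \ref{fact_disjoint}, which holds in every first-order theory. We bypass the auxiliary Theorem 3.5 of \cite{Chi25b} and do not reprove it, nor do we treat the results there on the exchange property.

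\medskip
\noindent\textbf{Earlier work.} Describing types in a generic expansion by amalgamating over algebraically closed sets is a classical method; see Chatzidakis and Pillay \cite{CP98}. The closest precedents for our argument are d'Elb\'ee's treatments of a generic substructure \cite[Section 1]{dE21} and of a generic multiplicative endomorphism \cite{dE22}. Chini also glues copies of $\theta$ along independent closed sets when computing the algebraic closure \cite[Theorem 4.16]{Chi25b}, although that proof depends on Theorem \ref{thm_A}. The passage from types to formulas by compactness is standard; compare the boundedly existential formulas of \cite{KTW22}. Our approach to the open core through types is in the spirit of Boxall and Hieronymi \cite{BH12}. What we add is the observation that this method handles all constraints $C$ at once, by Lemmas \ref{lem_realize} and \ref{lem_quotient}, without any normal form for systems of equations.

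\section{Preliminary Results} \label{sec_prelim}

We recall the definitions of \cite{Chi25a} in the language of modules, and prove the three lemmas about them that we need.

\subsection{The setting}

Throughout, $K$ is a field and $T$ is a model-complete $L$-theory, not necessarily complete. We fix $L$-formulas without parameters that define an infinite $K$-vector space $\VV$ in each model of $T$. We write $\VV^{\mm}$ to specify the model, and $\VV_i$ for $\VV^{\mm_i}$. In the language $L_\theta = L\cup\{\theta\}$, the theory $T_\theta$ adds to $T$ that $\theta$ is an endomorphism of $\VV$ and takes the value $0$ outside $\VV$.

If $\VV\subseteq M^n$, then a vector is an $n$-tuple and $\theta$ abbreviates $n$ function symbols. For $A\subseteq M$ we put $\VV(A) := \VV\cap A^n$. A set of vectors used as parameters stands for the set of their coordinates. With these conventions, $n$ plays no further role.

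Since $T$ is model-complete, extensions of models of $T_\theta$ are $L$-elementary, and arbitrary $L$-formulas may be used inside existential formulas. We also use the following standard form of elementary amalgamation.

\begin{fact}[{\cite[Proposition 1.5(1)]{Adl09}; see also \cite[Section 6.4]{Hod93}}] \label{fact_disjoint}
Let $\mm_1,\mm_2$ be $L$-structures, let $A = \acl_L(A)\subseteq M_1$, and let $\iota\colon A\to M_2$ be an elementary map. Then $\iota$ extends to an elementary embedding $j$ of $\mm_1$ into an elementary extension of $\mm_2$ such that $j(M_1)\cap M_2=\iota(A)$.
\end{fact}

\subsection{Kernel configurations}

A \emph{module} is a $K[X]$-module, that is, a $K$-vector space with an endomorphism $\theta$. We write $\rho v$ for $\rho[\theta](v)$, and $\Ker(\rho)$ for the kernel of $\rho[\theta]$. Linear independence and dimension always refer to $K$. Let $\Kp{}$ be the set of monic irreducible polynomials.

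\begin{definition}
A \textbf{kernel configuration} $C$ is given by data of one of two kinds.
\begin{enumerate}[(i)]
\item \textbf{Algebraic:} a non-constant monic polynomial $\mipo(C)$. For $f\in\Kp{}$, we let $C(f)$ be the multiplicity of $f$ in $\mipo(C)$.
\item \textbf{Transcendental:} a function $C\colon\Kp{}\to\NN\cup\{\infty\}$. Here we put $\mipo(C):=0$.
\end{enumerate}
Let $\Kp{C<\infty}$ be the set of those $f$ with $C(f)<\infty$. A module $W$ is a \textbf{$C$-module} if $\mipo(C)W=0$ and
\[
\Ker(f^{C(f)})=\Ker(f^{C(f)+1})\quad\text{for all } f\in\Kp{C<\infty}.
\]
The theory $T^C_\theta$ adds to $T_\theta$ that $(\VV,\theta)$ is a $C$-module.
\end{definition}

\noindent For algebraic $C$, the kernel equalities follow from $\mipo(C)W=0$ by B\'ezout's identity, so this agrees with Chini's definition. In a $C$-module we have $\Ker(f^k)=\Ker(f^{C(f)})$ for all $k\geq C(f)$. Submodules and direct sums of $C$-modules are $C$-modules.

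The first lemma turns extensions of modules into extensions of models. It is a variant of the Standard Construction \cite[Lemma 2.18]{Chi25a}.

\begin{lemma} \label{lem_realize}
Let $\mm\models T$, let $U$ be a $K$-subspace of $\VV^{\mm}$, and let $W$ be a non-zero $C$-module containing $U$ as a $K$-subspace. Then there are $(\nn,\theta)\models T^C_\theta$ with $\nn\succ\mm$ and a module embedding $W\to(\VV^{\nn},\theta)$ that is the identity on $U$.
\end{lemma}
\begin{proof}
As $\VV$ is infinite, we can choose $\nn\succ\mm$ such that $\kappa:=\dim\VV^{\nn}$ is infinite and larger than $\dim W$. View $W$ as one summand of the $C$-module $W^{(\kappa)}$, the direct sum of $\kappa$ copies of $W$. The space $U$ has codimension $\kappa$ in both $W^{(\kappa)}$ and $\VV^{\nn}$. Hence the identity of $U$ extends to a $K$-linear isomorphism $W^{(\kappa)}\to\VV^{\nn}$. Transport the module structure along it.
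\end{proof}

\subsection{$C$-image-completeness}

\begin{definition}
A $C$-module $W$ is \textbf{$C$-image-complete} if $f^{C(f)}W=f^{C(f)+1}W$ for all $f\in\Kp{C<\infty}$.
\end{definition}

\noindent In this case $f^kW=f^{C(f)}W$ for all $k\geq C(f)$. The next computation is the reason why endomorphisms can be glued.

\begin{lemma} \label{lem_quotient}
If $W$ is a $C$-module and $U\subseteq W$ is a $C$-image-complete submodule, then $W/U$ is a $C$-module.
\end{lemma}
\begin{proof}
Clearly $\mipo(C)$ annihilates $W/U$. Let $c:=C(f)<\infty$ and suppose that $f^{c+1}w\in U$. Then $f^{2c+1}w\in f^cU=f^{2c+1}U$, so $f^{2c+1}(w-u)=0$ for some $u\in U$. Since $W$ is a $C$-module, $f^cw=f^cu\in U$.
\end{proof}

\noindent The following is Corollary 3.13 in \cite{Chi25a}. We give a direct proof.

\begin{lemma} \label{lem_ec}
If $(\mm,\theta)$ is an existentially closed model of $T^C_\theta$, then $(\VV,\theta)$ is $C$-image-complete.
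\end{lemma}
\begin{proof}
Let $c:=C(f)<\infty$ and put $W:=\VV[1/f]\oplus\VV/f^c\VV$. The localization $\VV[1/f]$ is a $C$-module because localization commutes with kernels. The second summand is a $C$-module because $\mipo(C)$ and $f^c$ annihilate it, and so every irreducible polynomial other than $f$ acts bijectively on it.

The diagonal map $\VV\to W$ is injective. Indeed, an element of its kernel has the form $f^cu$ and is annihilated by a power of $f$. Then $u$ is also annihilated by a power of $f$, which forces $f^cu=0$.

Finally, $f^cW=\VV[1/f]=f^{c+1}W$. Given $v\in\VV$, Lemma \ref{lem_realize} with $U=\VV$ therefore shows that $f^{c+1}x=f^cv$ has a solution in an extension of $(\mm,\theta)$ satisfying $T^C_\theta$. Hence it has one in $\VV$.
\end{proof}

\noindent We now recall the ring $R_C$. Let $W$ be $C$-image-complete, let $\eta$ be a monic polynomial whose irreducible factors lie in $\Kp{C<\infty}$, and put $g:=\prod_{f\mid\eta}f^{C(f)}$. Each factor $f$ of $\eta$ acts bijectively on $gW$: injectively by the kernel equality, and surjectively by the image equality. So $g$ and $\eta$ act bijectively on $gW$, and $W=\Ker(g)\oplus gW$. The \emph{pseudo-inverse} $\eta[\theta]^{-1}$ is zero on $\Ker(g)$ and inverts $\eta[\theta]$ on $gW$.

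The ring $R_C$ consists of the operations on $C$-image-complete modules generated, under sum and composition, by the $\rho[\theta]$ for $\rho\in K[X]$ and by these pseudo-inverses. (Chini also lists the projections onto the summands $gW$ as generators. These equal $\eta[\theta]\circ\eta[\theta]^{-1}$.) Each element of $R_C$ is defined by a formula that does not depend on $W$. For $f\in\Kp{C<\infty}$, checking on the two summands gives
\begin{equation} \label{eq_pseudo}
f^{C(f)}w=f^{C(f)+1}\big(f[\theta]^{-1}(w)\big)\quad\text{for all } w\in W.
\end{equation}

\subsection{The model companion}

The theory $T^C_\theta$ is preserved under unions of chains. So it has a model companion $T\theta^C$ exactly when its existentially closed models form an elementary class, and these are then the models of $T\theta^C$.

\begin{definition}[\cite{dE21,Chi25a}]
The theory $T$ satisfies \Hfour{} if for each $L$-formula $\psi(\ux;\uw)$ there is an $L$-formula $\sigma_\psi(\uw)$ with the following property. For $\ud$ in $\mm\models T$, we have $\mm\models\sigma_\psi(\ud)$ if and only if $\psi(\ux;\ud)$ is realized, in some elementary extension of $\mm$, by a tuple of vectors linearly independent over $\VV^{\mm}$.
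\end{definition}

\begin{theorem}[Theorem 3.39 in \cite{Chi25a}] \label{thm_exist}
If $T$ satisfies \Hfour{}, then $T\theta^C$ exists for every $C$.
\end{theorem}

\noindent Appendix \ref{sec_exist} proves this from the present section alone. In Sections \ref{sec_def}--\ref{sec_core} we assume only that $T\theta^C$ exists. By Lemma \ref{lem_ec}, the ring $R_C$ acts definably on $\VV$ in its models.

\section{Definable Sets} \label{sec_def}

An $L$-formula is \emph{algebraic in $x$} if, modulo $T$, there is a finite bound on its number of solutions in $x$ that is valid for all values of the other variables.

\begin{definition}[Definition 3.1 in \cite{Chi25b}]
An \textbf{algebraic pattern} $Y$ in $\uw$ is a formula in $y_1,\dots,y_m$ and $\uw$ that is a conjunction of clauses
\[
\exists x\in\VV : y_k=r_k(x)\wedge\varphi_k(x;y_1,\dots,y_{k-1};\uw)\qquad(1\leq k\leq m),
\]
with $r_k\in R_C$ and with $\varphi_k$ an $L$-formula algebraic in $x$. We write $Y_{\ua}$ for the set of tuples $(y_1,\dots,y_m)$ satisfying it when $\uw=\ua$.
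\end{definition}

\begin{theorem} \label{thm_main}
Assume that $T$ satisfies \Hfour{}, or merely that $T\theta^C$ exists. Modulo $T\theta^C$, each $L_\theta$-formula $\phi(\uw)$ is equivalent to a finite disjunction of formulas
\begin{equation} \label{eq_pattern}
\exists\uy\in Y_{\uw}:\psi(\uy;\uw),
\end{equation}
where $Y$ is an algebraic pattern in $\uw$ and $\psi$ is an $L$-formula.
\end{theorem}

\subsection{Amalgamation over closed sets}

\begin{definition}
A subset $A$ of $(\mm,\theta)\models T\theta^C$ is \textbf{$\cl_\theta$-closed} if $\acl_L(A)=A$ and $\VV(A)$ is stable under $R_C$. We write $\cl_\theta(B)$ for the least $\cl_\theta$-closed set containing $B$.
\end{definition}

\noindent If $A$ is $\cl_\theta$-closed, then $\VV(A)$ is a submodule of $\VV$, and it is $C$-image-complete by \eqref{eq_pseudo}.

\begin{lemma}[Amalgamation] \label{lem_amalg}
Let $(\mm_1,\theta_1)$ and $(\mm_2,\theta_2)$ be models of $T\theta^C$ such that $\mm_1$ and $\mm_2$ are elementary substructures of an $L$-structure $\mm$. Suppose that $A:=M_1\cap M_2$ is $\cl_\theta$-closed in $(\mm_1,\theta_1)$, and that $\theta_1$ and $\theta_2$ agree on $\VV(A)$. Then the two models have a common elementary extension $(\nn,\theta)$ with $\nn\succ\mm$.
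\end{lemma}
\begin{proof}
We have $\VV_1\cap\VV_2=\VV(A)$. So $\theta_1$ and $\theta_2$ glue to an endomorphism of the subspace $W:=\VV_1+\VV_2$ of $\VV^{\mm}$, and as a module
\[
W\cong(\VV_1\oplus\VV_2)\,/\,\{(u,-u):u\in\VV(A)\}.
\]
The submodule being factored out is isomorphic to $\VV(A)$, hence $C$-image-complete. By Lemma \ref{lem_quotient}, $W$ is a $C$-module. Lemma \ref{lem_realize} with $U=W$ gives a model of $T^C_\theta$ that extends $\mm$ and whose endomorphism extends both $\theta_1$ and $\theta_2$. Embed it in a model $(\nn,\theta)$ of $T\theta^C$. The required inclusions are elementary because $T\theta^C$ and $T$ are model-complete.
\end{proof}

\begin{corollary} \label{cor_elem}
Let $(\mm_1,\theta_1),(\mm_2,\theta_2)\models T\theta^C$ and let $A\subseteq M_1$ be $\cl_\theta$-closed. If $\iota\colon A\to M_2$ is $L$-elementary and $\iota\circ\theta_1=\theta_2\circ\iota$ on $\VV(A)$, then $\iota$ is $L_\theta$-elementary.
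\end{corollary}
\begin{proof}
Take $j$ as in Fact \ref{fact_disjoint} and replace $(\mm_1,\theta_1)$ by its isomorphic copy under $j$. Then $\iota$ is an inclusion and $M_1\cap M_2=A$. Lemma \ref{lem_amalg} gives a common elementary extension of the two models.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

\begin{lemma} \label{lem_reach}
Let $\ua$ be a finite tuple in $(\mm,\theta)\models T\theta^C$. Let $U$ be the set of vectors that occur in a tuple of $Y_{\ua}$ for some algebraic pattern $Y$. Then:
\begin{enumerate}[(i)]
\item any finitely many elements of $U$ occur together in one such tuple;
\item the set $A:=\acl_L(\ua U)$ is $\cl_\theta$-closed, and $\VV(A)=U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), concatenate patterns. For (ii), let $v\in\VV(A)$ and $r\in R_C$. By (i), there are a pattern $Y$, a tuple $\uu\in Y_{\ua}$ and an $L$-formula $\varphi$ such that $v$ is one of finitely many solutions of $\varphi(x;\uu;\ua)$, say $N$. Adding to $\varphi$ the condition that it has at most $N$ solutions makes it algebraic in $x$. Appending to $Y$ the clause
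\[
\exists x\in\VV: y'=r(x)\wedge\varphi(x;\uy;\uw)
\]
shows that $r(v)\in U$. Thus $r(\VV(A))\subseteq U\subseteq\VV(A)$ for all $r\in R_C$, and $r=\Id$ gives $\VV(A)=U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that $\phi(\ua)$ holds in a model $(\mm,\theta)$ of $T\theta^C$. We find a formula of the form \eqref{eq_pattern} that holds of $\ua$ and implies $\phi$ modulo $T\theta^C$. This suffices. Indeed, $\phi$ is then inconsistent with the negations of all formulas \eqref{eq_pattern} that imply it, and by compactness it is equivalent to the disjunction of finitely many of them.

Take $U$ and $A$ as in Lemma \ref{lem_reach}. Let $\uu$ enumerate $U$, and let $\uy$ be a matching, possibly infinite, tuple of variables. Let $\Sigma(\uy;\uw)$ be the set of all formulas
\[
\psi(\uy,\theta(\uy);\uw),\qquad\psi\text{ an $L$-formula},
\]
that are satisfied by $(\uu;\ua)$. This set is closed under conjunction.

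We claim that $\Sigma$ implies $\phi(\uw)$ modulo $T\theta^C$. Let $(\uv;\ub)$ realize $\Sigma$ in a model of $T\theta^C$. The map $\uu\,\ua\mapsto\uv\,\ub$ is $L$-elementary, so it extends to an $L$-elementary map $\iota$ on $A=\acl_L(\ua U)$. Whenever $\theta(u_i)=u_j$, the formula $\theta(y_i)=y_j$ belongs to $\Sigma$. Hence $\iota$ commutes with $\theta$ on $U=\VV(A)$. By Corollary \ref{cor_elem}, $\iota$ is $L_\theta$-elementary, so $\phi(\ub)$ holds.

By compactness, a single formula of $\Sigma$ implies $\phi$. It involves only finitely many elements of $U$. Using Lemma \ref{lem_reach}(i), and renaming variables and adding dummy ones, we obtain a pattern $Y$ in the variables $y_1,\dots,y_m$ and an $L$-formula $\psi$ such that
\[
\psi(y_1,\dots,y_m,\theta(y_1),\dots,\theta(y_m);\uw)
\]
implies $\phi(\uw)$ modulo $T\theta^C$ and, for $\uw=\ua$, is satisfied by a tuple in $Y_{\ua}$. Form a pattern $Y'$ by appending to $Y$ the clauses
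\[
\exists x\in\VV: y_{m+k}=\theta(x)\wedge x=y_k\qquad(1\leq k\leq m).
\]
Then $\exists(y_1,\dots,y_{2m})\in Y'_{\uw}:\psi(y_1,\dots,y_{2m};\uw)$ holds of $\ua$ and implies $\phi(\uw)$.
\end{proof}

\section{Applications of the Amalgamation Lemma}

\begin{corollary} \label{cor_acl}
In every model of $T\theta^C$ we have $\acl_{L_\theta}=\cl_\theta$.
\end{corollary}
\begin{proof}
The inclusion $\cl_\theta(B)\subseteq\acl_{L_\theta}(B)$ holds because the elements of $R_C$ are definable. Conversely, let $A$ be $\cl_\theta$-closed in $(\mm,\theta)$. By Fact \ref{fact_disjoint} and Lemma \ref{lem_amalg}, some elementary extension of $(\mm,\theta)$ contains, as an elementary substructure, a copy $(\mm',\theta')$ of it over $A$ with $M\cap M'=A$. Elementary substructures are algebraically closed, so $\acl_{L_\theta}(A)\subseteq M\cap M'=A$.
\end{proof}

\begin{corollary} \label{cor_types}
Tuples $\ua$ and $\ub$ from two models of $T\theta^C$ have the same $L_\theta$-type if and only if $\ua\mapsto\ub$ extends to an $L_\theta$-isomorphism $\cl_\theta(\ua)\to\cl_\theta(\ub)$ that is $L$-elementary with respect to the two models. For empty tuples, this characterizes elementary equivalence.
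\end{corollary}
\begin{proof}
An elementary map extends to an elementary bijection between the algebraic closures, so one direction follows from Corollary \ref{cor_acl}. The other is Corollary \ref{cor_elem}.
\end{proof}

\section{o-minimal Open Core} \label{sec_core}

Here $T$ is an o-minimal expansion of the theory of dense linear orders without endpoints. No continuity is assumed of the operations of $\VV$. We use cell decomposition and the basic properties of o-minimal dimension \cite{vdD98,Pil88}. In particular, the $\acl_L$-dimension $\dim(\ub/A)$ is the least dimension of an $L(A)$-definable set containing $\ub$.

\begin{theorem} \label{thm_core}
Let $(\mm,\theta)\models T\theta^C$ and let $Z\subseteq M^n$ be $L_\theta(A)$-definable. Then the topological closure of $Z$ is $L$-definable over $\cl_\theta(A)$. Consequently, the open core of $(\mm,\theta)$, that is, the structure on $M$ generated by its closed definable sets, has the same definable sets as $\mm$.
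\end{theorem}
\begin{proof}
We may assume that $Z$ is topologically closed, that $A$ is $\cl_\theta$-closed, and that $(\mm,\theta)$ is $(|L|+|A|+\aleph_0)^+$-saturated. By compactness, it suffices to show that $\ub\in Z$ and $\tp_L(\ub'/A)=\tp_L(\ub/A)$ imply $\ub'\in Z$. So let $B$ be an open box around $\ub'$. We show that $B$ meets $Z$.

Put $d:=\dim(\ub'/A)$. Every $L(A)$-definable set containing $\ub'$ contains a cell through $\ub'$ of dimension at least $d$, and therefore meets $B$ in a set of dimension at least $d$. By compactness, some $\mm'\succ\mm$ has a point $\ub''\in B$ that realizes $\tp_L(\ub/A)$ and avoids all $L(M)$-definable sets of dimension less than $d$. Then $\dim(\ub''/M)=d=\dim(\ub''/A)$, and exchange gives $\acl_L(A\ub'')\cap M=A$.

Apply Fact \ref{fact_disjoint} to an elementary map $\acl_L(A\ub)\to M'$ that fixes $A$ and sends $\ub$ to $\ub''$. We obtain an elementary embedding $j$ of $\mm$ into an elementary extension of $\mm'$ with $j(M)\cap M'=\acl_L(A\ub'')$. Hence $j(M)\cap M=A$. By Lemma \ref{lem_amalg}, the models $(\mm,\theta)$ and $(j(\mm),j\theta j^{-1})$ have a common elementary extension, in which $\ub''=j(\ub)$ lies in both $Z$ and $B$. So $B$ meets $Z$ in $\mm$ as well.

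For the last assertion, it remains to note that cells are locally closed. Thus every $L(M)$-definable set is a Boolean combination of closed definable sets.
\end{proof}

\appendix
\section{Existence of the Model Companion} \label{sec_exist}

We prove Theorem \ref{thm_exist} using only Section \ref{sec_prelim}. The use of \Hfour{} follows \cite{dE21,Chi25a}, and the Smith normal form also appears in \cite{Chi25a}. The role of purity is familiar from model companions of theories of modules \cite{ES71}.

Let $T^*$ be the set of sentences true in all existentially closed models of $T^C_\theta$. We must show that every model of $T^*$ is existentially closed. Below, $E$ denotes a finite matrix over $K[X]$.

\begin{lemma} \label{lem_pure}
Let $(\mm,\theta)\models T^*$, let $W\supseteq\VV$ be a $C$-module extension, and let $\ue$ be a tuple in $\VV$. If $E\ux=\ue$ has a solution in $W$, then it has one in $\VV$.
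\end{lemma}
\begin{proof}
By Lemma \ref{lem_ec}, $T^*$ says that $\VV$ is $C$-image-complete. We first show that it also says:
\begin{enumerate}[(a)]
\item $f\VV=\VV$, if $C(f)=\infty$;
\item $\Ker(f^{c-k})\subseteq f^k\VV$, if $0\leq k\leq c=C(f)<\infty$.
\end{enumerate}
Work in an existentially closed model. In case (a), take any $v\in\VV$ and put $k:=1$. In case (b), take $v\in\Ker(f^{c-k})$. Adjoin a solution of $f^kx=v$ by forming $W':=(\VV\oplus K[X]x)/(f^kx-v)$. Then $\VV\subseteq W'$ and $W'/\VV\cong K[X]/(f^k)$. For irreducible $g\neq f$, the kernel in $W'$ of any power of $g$ thus lies in $\VV$, so the kernel equalities for such $g$ persist. In case (a) nothing else is required of a $C$-module. In case (b) we have $f^cx=0$. As $W'=\VV+K[X]x$, the kernel equality for $f$ and the equation $\mipo(C)W'=0$ are then inherited from $\VV$. So $W'$ is a $C$-module, and Lemma \ref{lem_realize} gives $v\in f^k\VV$.

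Now return to the given model. By the Smith normal form, it suffices to prove $\VV\cap\rho W\subseteq\rho\VV$ for $\rho\in K[X]$. By B\'ezout's identity, we may assume $\rho=f^k$. If $C(f)=\infty$, use (a). If $c:=C(f)<\infty$, image-completeness lets us assume $k\leq c$. Let $v=f^kw\in\VV$ with $w\in W$. Choose $u\in\VV$ with $f^cv=f^{c+k}u$. Then $f^{c+k}(w-u)=0$, so $f^c(w-u)=0$. Hence $v-f^ku\in\VV$ is annihilated by $f^{c-k}$, and (b) gives $v\in f^k\VV$.
\end{proof}

\begin{lemma} \label{lem_axiom}
Assume \Hfour{}, and suppose that $E\ux=0$ has a linearly independent solution $\uz$ in some $C$-module $Q$. Then, for each $L$-formula $\psi(\ux;\uw)$, the theory $T^*$ contains
\[
\forall\uw\ \forall\uy\in\VV:\ \sigma_\psi(\uw)\rightarrow\exists\ux\in\VV:\psi(\ux;\uw)\wedge E\ux=E\uy.
\]
\end{lemma}
\begin{proof}
Let $(\mm,\theta)$ be existentially closed, let $\uu\in\VV$, and suppose that $\sigma_\psi(\ud)$ holds. Choose a realization $\uv$ of $\psi(\ux;\ud)$ in some $\mm'\succ\mm$ that is linearly independent over $\VV$. In the $C$-module $\VV\oplus Q$, the tuple $\uu+\uz$ is linearly independent over $\VV$ and solves $E\ux=E\uu$. Identify the $K$-span of $\VV$ and $\uv$ with a subspace of $\VV\oplus Q$ through $\uv\mapsto\uu+\uz$. Lemma \ref{lem_realize}, applied to $\mm'$, gives a model of $T^C_\theta$ extending $(\mm,\theta)$ in which $\psi(\uv;\ud)\wedge E\uv=E\uu$ holds. Now use existential closedness.
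\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exist}]
Let $(\mm,\theta)\models T^*$, and consider an existential sentence over $M$ that holds in an extension $(\nn,\theta)\models T^C_\theta$. Unnest its terms, so that $\theta$ occurs only in conjuncts $s=\theta(t)$ with $s$ and $t$ variables. Such a conjunct is equivalent to
\[
\exists x,x'\in\VV: x'=\theta(x)\wedge s=x'\wedge\big(x=t\vee(t\notin\VV\wedge x=0)\big).
\]
Absorbing the remaining quantifiers into an $L$-formula $\psi$, we bring the sentence to the form
\[
\exists\ux\in\VV:\psi(\ux;\ud)\wedge E\ux=\ue,
\]
with $\ud$ in $M$ and $\ue$ in $\VV^{\mm}$. Let $\uv$ be a witness in $\nn$. If an entry of $\uv$ is a $K$-linear combination of the others plus an element of $\VV^{\mm}$, substitute this expression for the corresponding variable. The new sentence has the same form, holds in $(\nn,\theta)$, and implies the old one. So we may assume that $\uv$ is linearly independent over $\VV^{\mm}$.

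Then $\mm\models\sigma_\psi(\ud)$. By Lemmas \ref{lem_ec} and \ref{lem_quotient}, $Q:=\VV^{\nn}/\VV^{\mm}$ is a $C$-module, and the image of $\uv$ in $Q$ is a linearly independent solution of $E\ux=0$. By Lemma \ref{lem_pure}, $\ue=E\uu$ for some $\uu$ in $\VV^{\mm}$. Lemma \ref{lem_axiom} now shows that the sentence holds in $(\mm,\theta)$.
\end{proof}

\end{document}
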